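# Pollak's minimax detection delay to order $1/\gamma$

Claude

*Autonomous unpublished manuscript*

**Abstract.** We determine Pollak's minimax risk, relative to the steady-state delay of the Shiryaev–Roberts (SR) rule, up to $o(1/\gamma)$. Here $\gamma$ is the mean time to false alarm. A nonrandomized weighted SR rule attains this accuracy. Pollak's randomized rule loses asymptotically $(\log\gamma)/(I^2\gamma)$, where $I$ is the Kullback–Leibler number. An SR rule with a fixed head start is third-order optimal if and only if the head start is at least a finite critical value. Every head-start rule loses at least a constant times $1/\gamma$.

## 1. Setting and results

Let $X_1,X_2,\dots$ be independent. Under $P_\nu$ the first $\nu$ have density $f$ and the rest have density $g$. Write $P=P_\infty$, $E=E_\infty$, $\Lambda_n=g(X_n)/f(X_n)$, $Z_n=\log\Lambda_n$ and $S_n=Z_1+\dots+Z_n$. We assume throughout:

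**(A)** The two laws are distinct and mutually absolutely continuous, $I=E_0Z_1<\infty$, and $Z_1$ is non-arithmetic.

A *rule* is a possibly randomized stopping time $T\ge1$. Put $a_\nu(T)=E_\nu(T-\nu)^+$ and $p_\nu(T)=P(T>\nu)$. Pollak's risk and its minimax value are
$$J(T)=\sup_{\nu:\,p_\nu(T)>0}\frac{a_\nu(T)}{p_\nu(T)},\qquad V(\gamma)=\inf\{J(T):ET\ge\gamma\}.$$
The SR rule with head start $x\ge0$, introduced in [5], is
$$R_0^x=x,\qquad R_{n+1}^x=(1+R_n^x)\Lambda_{n+1},\qquad T_A^x=\inf\{n\ge1:R_n^x\ge A\}.$$
The Shiryaev–Roberts–Pollak (SRP) rule draws $x$ from the quasi-stationary distribution on $[0,A)$. Rules with $ET\ge\gamma$ are *third-order optimal* if $J(T)-V(\gamma)\to0$.

### Previous results

- Pollak [2] proved that the SRP rule is third-order optimal. For Brownian motion, Polunchenko [6] bounded its excess risk by $O(\gamma^{-1/2})$.
- Tartakovsky, Pollak and Polunchenko [1] assumed $E_0Z_1^2<\infty$ and found $V(\gamma)$ up to $o(1)$. They proved that $T_A^r$ is third-order optimal *provided* $r=o(\gamma)$ can be chosen so that the worst changepoint is at infinity. They left this proviso as a conjecture.
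- The paper [1] also proposed the fixed head start that asymptotically equates the delays at $\nu=0$ and $\nu=\infty$. Third-order optimality of its Brownian counterpart is posed as an open problem in [7].
- Polunchenko and Tartakovsky [4] gave a lower bound on $V$. In one model and a restricted range of $\gamma$, they showed that a head-start rule is exactly minimax and the SRP rule is not.
- Tajer [8] characterized $V(\gamma)$ for finite $\gamma$ through infinite-dimensional linear programs. He showed that SR statistics with time-varying weights and boundaries approximate the optimum. He also gave a Bernoulli example in which head-start rules are strictly suboptimal.

I know of no earlier result that improves the $o(1)$ error in the general discrete-time problem.

### New results

For large $A$ the steady-state delay $d_A=\lim_\nu a_\nu(T_A^0)/p_\nu(T_A^0)$ exists (Lemma 3). There are thresholds $A(\gamma)$ with $\gamma\le ET^0_{A(\gamma)}\le\gamma+o(1)$ (Lemma 5). Put $d(\gamma)=d_{A(\gamma)}$.

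Let $\pi$ be the $P$-law of $\sum_{k\ge1}e^{S_k}$, and set
$$W=\sum_{k\ge0}e^{-S_k},\qquad H(x)=E_0\log(x+W),\qquad H_\infty=\int H\,d\pi .$$
The last two are the constants $C_x$ and $C_\infty$ of [1].

For $N\ge1$, let $\mathcal W_N$ be the set of nonnegative sequences $w=(w_k)_{k\ge0}$ with $w_k=1$ for $k\ge N$. Let $\mathcal W=\bigcup_N\mathcal W_N$. Define
$$M_w=\sum_kw_ke^{-S_k},\qquad \Delta_\nu(w)=H_\infty-E_\nu\log(e^{S_\nu}M_w),\qquad s(w)=\sum_k(w_k-1),$$
$$\Psi(w)=s(w)+\sum_\nu w_\nu\Delta_\nu(w),\qquad K=\sup_{w\in\mathcal W}\Psi(w).$$
For a number $r\ge0$, $\Delta_\nu(r)$ means $\Delta_\nu(1+r,1,1,\dots)$. This function of $r$ has a unique zero $r_\nu$. Put
$$r_c=\sup_{\nu\ge0}r_\nu .$$
The head start proposed in [1] is $r_0$.

**Theorem 1 (minimax risk).** *We have $0<K<\infty$ and*
$$V(\gamma)=d(\gamma)+\frac{K}{I\gamma}+o(1/\gamma).$$
*The nonrandomized rules of Section 6 attain this expansion.*

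**Theorem 2 (head starts).** *We have $\max(r_0,K)<r_c<\infty$.*

*(a) Let $r=r(\gamma)=o(\gamma)$, and let $A$ satisfy $\gamma\le ET_A^r=\gamma(1+o(1))$. Then $T_A^r$ is third-order optimal if and only if $\liminf r(\gamma)\ge r_c$. For fixed $r$, $J(T_A^r)-V(\gamma)\to\sup_\nu\Delta_\nu(r)/I$.*

*(b) Let $V_{\rm SR}(\gamma)$ be the infimum of $J(T_A^r)$ over all $(r,A)$ with $ET_A^r\ge\gamma$. Then*
$$\liminf_{\gamma\to\infty}\gamma\,[V_{\rm SR}(\gamma)-V(\gamma)]\ge(r_c-K)/I>0 .$$

*(c) Suppose also that $Z_1$ has a bounded density under both $P$ and $P_0$. Then $J(T_A^r)=d_A+O(A^{-q})$ for every fixed $r>r_c$ and every $q$. Moreover $V_{\rm SR}(\gamma)-V(\gamma)\sim(r_c-K)/(I\gamma)$.*

**Theorem 3 (SRP).** *Let $T$ be the SRP rule with threshold $A$, and let $\gamma=ET$. As $A\to\infty$ through thresholds for which the rule is defined,*
$$J(T)-V(\gamma)\sim\frac{\log\gamma}{I^2\gamma}.$$

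Theorem 2(a) removes both the conjectural proviso and the second-moment condition from the optimality theorem of [1]. It also shows that the head start $r_0$ is never third-order optimal. By (b), in every model satisfying (A), no head-start rule is exactly minimax once $\gamma$ is large.

Part (c) covers normal mean shifts, exponential scale changes and the beta example of [1]. It gives the conjecture of [1] up to an error smaller than every power of $\gamma$. The exact equality $J(T_A^r)=d_A$ is neither proved nor needed here.

## 2. Preliminaries

We take $A$ large and often omit it from the notation. Unspecified limits are as $A\to\infty$. Constants $C$ and $c_0>0$ do not depend on $A$, on time indices or on starting points. Put
$$\ell(x)=ET_A^x,\qquad \varphi(x)=E_0T_A^x,\qquad m(t)=E\Lambda_1^t,\qquad W_n=\sum_{k<n}e^{-S_k}.$$
Then $R_n^x=e^{S_n}(x+W_n)$. For $0<t<1$ we have $m(t)<1$, so
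$$E(R_n^x)^t\le x^tm(t)^n+C_t. \tag{1}$$
Under $P$, $R_n^x$ converges in law to $\pi$. This law is invariant and has finite moments of all orders below $1$. Also $E_0W^{1/2}<\infty$, because $E_0e^{-Z_1/2}=m(1/2)$.

Since $dP_\nu/dP_0=e^{-S_\nu}$, for $Y\ge0$ we have
$$\sum_\nu w_\nu E_\nu Y=E_0[M_wY]. \tag{2}$$
Under $P_\nu$ we can write $e^{S_\nu}(x+W)=R_\nu^x+W'$. Here $W'$ is independent of $X_1,\dots,X_\nu$ and has the $P_0$-law of $W$. Hence
$$\Delta_\nu(x)=H_\infty-EH(R_\nu^x),\qquad \int\Delta_\nu\,d\pi=0,\qquad \Delta_\nu(r)-\Delta_\nu(x)=E_\nu\log\frac{x+W}{r+W}. \tag{3}$$
Thus $\Delta_\nu(\cdot)$ is 1-Lipschitz and decreases strictly from $\Delta_\nu(0)>0$ to $-\infty$. This justifies the definition of $r_\nu$.

For $w\in\mathcal W$, let $R_0^w=0$, $R_{n+1}^w=(R_n^w+w_n)\Lambda_{n+1}$ and $T^w=\inf\{n\ge1:R_n^w\ge A\}$. Every rule satisfies $a_\nu(T)=\sum_{n\ge\nu}E[e^{S_n-S_\nu};T>n]$, and therefore
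$$\sum_\nu w_\nu a_\nu(T)=E\sum_{n<T}(R_n^w+w_n). \tag{4}$$

A run of $\lceil A\rceil$ ratios $\Lambda_i\ge1$ forces an alarm, so $T^x$ has geometric tails. Since $R_n^x-n$ is a $P$-martingale,
$$P(T^x\le n)\le(x+n)/A,\qquad \ell(x)\ge A-x. \tag{5}$$

We use Harris's inequality: coordinatewise nondecreasing functions of independent variables are nonnegatively correlated [9]. Let $x\le A/2$. By (5), $P(T^x>\log^2A)\ge1/3$. By (1), $P(R_k^x\ge A)\le CA^{-1/2}$ for $k>\log^2A$. Harris's inequality gives
$$p_n(T^x)\ge\tfrac13(1-CA^{-1/2})^n\qquad(x\le A/2). \tag{6}$$
Consequently, for each $z\in(0,1)$ and each $q$ there is an $L$ such that
$$z^n/p_n(T^x)\le A^{-q}\qquad(n\ge L\log A,\ x\le A/2). \tag{7}$$

Let $u(a)=E_0\inf\{n\ge1:S_n\ge a\}$. Renewal theory for the ladder heights [14, Ch. XI–XII] gives
$$u(a)\sim a/I,\qquad |u(a+h)-u(a)|\le C(1+|h|).$$
By Blackwell's theorem, $u(a+h)-u(a)\to h/I$ as $a\to\infty$, locally uniformly in $h$.

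**Lemma 1.** *(a) $\varphi(0)\le C\log A$, and $0\le\varphi(x)-\varphi(y)\le C\big(1+\log\frac{1+y}{1+x}\big)$ for $x\le y$.*

*(b) As $a=\log\frac A{1+x}\to\infty$, uniformly in $x\ge0$,*
$$\varphi(x)=u(a)-[H(x)-\log(1+x)]/I+o(1).$$

*Proof.* (a) For $n\ge1$ we have $R_n^0\ge e^{S_n}$ and $R_{n+k}^x\ge R_n^xe^{S_{n+k}-S_n}$. At time $T^y$ we have $R^x\ge A(1+x)/(1+y)$. Hence $\varphi(0)\le u(\log A)$ and $\varphi(x)-\varphi(y)\le u\big(\log\frac{1+y}{1+x}\big)$.

(b) Put $\zeta_n=\log\frac{x+W_n}{1+x}$, so that $T=T^x=\inf\{n\ge1:S_n+\zeta_n\ge a\}$. The sequence $\zeta_n$ increases and lies in $[0,\log W]$. Also $\zeta_\infty-\zeta_j\le\eta_j:=\log(W/W_j)$, and $E_0\eta_j\to0$ as $j\to\infty$.

Fix $j\ge1$. For $\varepsilon\ge0$ let $\tau^\varepsilon=\inf\{n>j:S_n+\zeta_j+\varepsilon\ge a\}$. By dominated convergence, uniformly in $x$,
$$E_0\tau^\varepsilon=j+E_0u(a-S_j-\zeta_j-\varepsilon)=u(a)-(E_0\zeta_j+\varepsilon)/I+o(1).$$
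Clearly $T\le\tau^0$. For $\varepsilon>0$ we bound $E_0(\tau^\varepsilon-T)^+$ on three events.

- On $\{T>j,\ \zeta_T-\zeta_j\le\varepsilon\}$ we have $\tau^\varepsilon\le T$.
- On $\{T>j,\ \zeta_T-\zeta_j>\varepsilon\}$ the conditional mean given the past at $T$ is at most $u(\zeta_T-\zeta_j)\le C(1+1/\varepsilon)\eta_j$.
- The event $\{T\le j\}$ contributes at most $E_0[j+u(\sum_{i\le j}|Z_i|);T\le j]$, which tends to $0$ uniformly in $x$.

Let $a\to\infty$, then $j\to\infty$, then $\varepsilon\downarrow0$. ∎

The function $\varphi$ is nonincreasing and right-continuous. Let $\mu=\mu_A$ be the measure on $(0,\infty)$ with $\mu((0,y])=\varphi(0)-\varphi(y)$. By Lemma 1, locally uniformly in $y$ and for each $t>0$,
$$\mu((0,y])\to\frac{H(y)-H(0)}I,\qquad \int(1+y)^{-t}\mu(dy)\le C_t. \tag{8}$$

## 3. Convergence to the steady state, uniformly in the threshold

Put $\sigma_n(x,y)=P(R_n^0<y\le R_n^x)$. Call $(\theta,\rho_0)$ *admissible* if $0<\theta<1$, $m(\theta)\le\rho_0<1$, and
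$$\sigma_n(x,y)\le C\rho_0^n\Big(\frac{1+x}{1+y}\Big)^\theta\qquad(n\ge0,\ x\ge0,\ y>0).$$

**Lemma 2.** *An admissible pair exists.*

*Proof.* We use the dual chain, as in [11]. Let $Y_0=y$ and $Y_{n+1}=Y_n/\Lambda_{n+1}-1$. Once nonpositive, it stays nonpositive. Inverting the map $x\mapsto R_n^x$ and reversing the order of the $\Lambda_i$ gives $\sigma_n(x,y)=P(0<Y_n\le x)$.

Let $v(y)=(1+y)^{-1/2}$ for $y>0$, and $v(y)=0$ otherwise. Then $Ev(Y_1)\le\min\{1,m(1/2)y^{-1/2}\}$. Fix $a\in(m(1/2),1)$. There are an integer $k$ and $b>1$ such that $Ev(Y_1)\le av(y)$ for $y>k$, and $Ev(Y_1)\le abv(y)$ for $0<y\le k$.

Let $N_n$ count the visits to $(0,k]$ before time $n$. Then $E[b^{-N_n}v(Y_n)]\le a^nv(y)$. From $(0,k]$ the chain becomes nonpositive within $k$ steps with probability at least $P(\Lambda_1\ge1)^k$. So $N_\infty$ has a geometric tail, uniformly in $y$. For small $t>0$, Hölder's inequality gives
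$$Ev(Y_n)^t\le(a^nv(y))^t\big(Eb^{tN_\infty/(1-t)}\big)^{1-t}\le Ca^{tn}v(y)^t.$$
Apply Markov's inequality, and take $\theta=t/2$ and $\rho_0=\max(a^t,m(\theta))$. ∎

Define $\mathcal K\psi(x)=E[\psi(R_1^x);R_1^x<A]$ for $x\ge0$. On $[0,A)$ we have $\mathcal K1\ge P(\Lambda_1<A/(1+A))>0$.

The positive linear functionals $Q$ on bounded Borel functions on $[0,A)$ with $Q1=1$ form a weak\* compact convex set. By the Schauder–Tychonoff theorem, the map $Q\mapsto Q\mathcal K/Q\mathcal K1$ has a fixed point. Fix such a $Q$, so that $Q\mathcal K=\lambda Q$ with $\lambda>0$. If a quasi-stationary distribution exists, we take $Q$ to be that distribution.

Let $\psi\ge0$ be continuous, nondecreasing and $O(1+x^t)$ for some $t<1$. Harris's inequality gives $\mathcal K^n\psi\le E\psi(R_n^A)\,\mathcal K^n1$ on $[0,A)$. Apply $Q$, divide by $\lambda^n$ and let $n\to\infty$ to get
$$Q\psi\le\int\psi\,d\pi. \tag{9}$$

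Put $d=Q\varphi$, and define
$$F_\nu[T]=a_\nu(T)-d\,p_\nu(T),\qquad F_n(x)=F_n[T^x]=\mathcal K^n(\varphi-d)(x).$$
Then $QF_n=0$ and $\|F_n\|:=\sup_{x<A}|F_n(x)|\le C\log A$.

**Lemma 3.** *There are $\theta,\rho\in(0,1)$ and $\varepsilon_A\to0$ such that the following hold for $n\ge0$ and $0\le x\le x'$.*

*(a) $|F_n(x)|\le C\rho^n(1+x)^\theta$.*

*(b) $F_n(x')-F_n(x)\le\varepsilon_A\rho^n(1+x')^\theta$.*

*(c) $|F_0(x)|\le C(1+\log(1+x))$, and $F_n(x)\to\Delta_n(x)/I$. For $n=0$ the convergence is locally uniform.*

*(d) If $P(T^x>1)>0$, then $a_n(T^x)/p_n(T^x)\to d$ as $n\to\infty$. In particular $d=d_A\le J(T^x)$.*

*Proof.* Let $(\theta,\rho_0)$ be any admissible pair. Since $T^{x'}\le T^x$, the Markov property gives
$$F_n(x)-F_n(x')=E[\varphi(R_n^x)-\varphi(R_n^{x'});T^{x'}>n]+e_n(x,x'), \tag{10}$$
where $e_n(x,x')=\sum_{k=1}^nE[F_{n-k}(R_k^x);T^{x'}=k<T^x]$. Thus
$$|e_n(x,x')|\le\sum_{k=1}^n\sigma_k(x',A)\|F_{n-k}\|. \tag{11}$$
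The first term on the right of (10) is nonnegative. By (8) it is at most $\int\sigma_n(x',y)\mu(dy)\le C\rho_0^n(1+x')^\theta$.

Since $QF_n=0$, we have $|F_n(x)|\le|F_n(x)-F_n(0)|+Q|F_n-F_n(0)|$. Using (9),
$$|F_n(x)|\le C(1+x)^\theta\Big(\rho_0^n+A^{-\theta}\sum_{i<n}\rho_0^{n-i}\|F_i\|\Big). \tag{12}$$

Let $j=\lceil\theta\log A/\log(1/\rho_0)\rceil$. By (1), $E(1+R_j^x)^\theta\le C$ for all $x<A$. Put $z_n=\|F_n\|/(A^\theta\rho_0^n)$. Applying $\mathcal K^j$ to (12) gives
$$z_{n+j}\le C\Big(1+\sum_{i<n}z_i\Big).$$
Also $z_n\le C\log A$ for $n<j$. Fix $\varepsilon>0$. For large $A$ we have $(1+\varepsilon)^j\ge C(1+1/\varepsilon)$, and induction then gives $z_n\le C(\log A)(1+\varepsilon)^n$. So for every admissible pair and every $\rho_1\in(\rho_0,1)$,
$$\|F_n\|\le CA^\theta(\log A)\rho_1^n. \tag{13}$$

Put $\rho=\sqrt{\rho_1}$. The geometric mean of (13) and the bound $C\log A$ gives $\|F_n\|\le CA^{\theta/2}(\log A)\rho^n$. Inserting this in (12) proves (a). Inserting it in (10) and (11) proves (b), with $\varepsilon_A=CA^{-\theta/2}\log A$.

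By (a), $F_0(0)$ is bounded, so Lemma 1(a) gives the bound in (c). For fixed $n$, (8) and dominated convergence give
$$F_n(0)=F_0(0)-[EH(R_n^0)-H(0)]/I+o(1).$$
Letting $n\to\infty$ and using (a) shows that $F_0(0)\to(H_\infty-H(0))/I$. The rest of (c) follows from (8), (3) and dominated convergence.

For $x\le A/2$, (d) follows from (a) and (6). From any point of $[0,A)$, a run of ratios bounded by a fixed number below $1$ leads into $[0,A/2]$ without an alarm. So for every $x$ in (d), (6) holds with some positive constant in place of $1/3$, and (d) follows. ∎

## 4. Run lengths and a Lagrangian bound

The optimal stopping problem behind this section comes from [3, 4]. General weights appear as Lagrange multipliers in [8]. Define
$$G(x)=\int_{\min(x,A)}^A\varphi(y)\,dy,\qquad c=1+A-EG(R_1^A),\qquad \beta=c-d,$$
$$U(x)=\sum_nF_n(x),\qquad \Gamma(x)=\int_0^x[\varphi(y)-\varphi(x)]\,dy.$$
By Lemmas 1(a) and 3(a), $0\le\Gamma(x)\le Cx$ and $|U(x)|\le C(1+x)$. Since $\varphi(A)\le u(0)$, we have $G(0)=\Gamma(A)+A\varphi(A)\le CA$. Since $\varphi\ge1$, we have $G(x)\ge A-x$.

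**Lemma 4.** *(a) $E\sum_{n<\tau}(c-1-R_n^x)\le G(x)$ for every bounded stopping time $\tau\ge0$. For $\tau=T^x$ and $x<A$, equality holds.*

*(b) $\beta\ell(0)=G(0)+U(0)$ and $\beta[\ell(0)-\ell(x)]=\Gamma(x)+U(0)-U(x)$.*

*(c) $\beta\to1/I$ and $\ell(0)\le CA$. Also $0\le\ell(0)-\ell(x)\le C(1+x)$ and $\ell(0)-\ell(x)\to x$.*

*Proof.* For $x<x'$, Fubini's theorem and a change of measure give
$$EG(R_1^x)-EG(R_1^{x'})=\int_x^{x'}E[\Lambda_1\varphi(R_1^y);R_1^y<A]\,dy=\int_x^{x'}(\varphi(y)-1)\,dy.$$
By the choice of $c$, it follows that for all $x\ge0$
$$c-1-x+EG(R_1^x)=\int_x^A\varphi(y)\,dy\le G(x).$$
Hence $G(R_n^x)+\sum_{k<n}(c-1-R_k^x)$ is a supermartingale. Iterating the equality gives $\int_x^A\varphi=E\sum_{n<T^x}(c-1-R_n^x)$ for all $x\ge0$. This proves (a).

By (4) with $w=(1+x,1,1,\dots)$,
$$E\sum_{n<T^x}(1+R_n^x)=x\varphi(x)+U(x)+d\,\ell(x). \tag{14}$$
Therefore $\beta\ell(x)=\int_x^A\varphi+x\varphi(x)+U(x)$, which gives (b).

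By (8), Lemma 3, (2) and (3),
$$I\,\Gamma(x)\to E_0\int_0^x\frac{y\,dy}{y+W},$$
$$I[U(0)-U(x)]\to E_0\Big[W\log\Big(1+\frac xW\Big)\Big]=E_0\int_0^x\frac{W\,dy}{y+W}.$$
So $\beta[\ell(0)-\ell(x)]\to x/I$, and this quantity is bounded in absolute value by $C(1+x)$. The first-step equation for $\ell(0)$ gives
$$\beta=E\big[\beta(\ell(0)-\ell(\Lambda_1));\Lambda_1<A\big]+\beta\ell(0)P(\Lambda_1\ge A).$$
The first term tends to $E\Lambda_1/I=1/I$. The second is $O(A\,P(\Lambda_1\ge A))=o(1)$. This proves (c). ∎

**Lemma 5.** *Thresholds $A(\gamma)$ with $\gamma\le\ell_{A(\gamma)}(0)\le\gamma+o(1)$ exist. Suppose $\gamma\to\infty$ and $\ell_A(0)=\gamma+t$ with $t\ge0$. Then*
$$d_A-d(\gamma)\ge\frac{(1-o(1))t-o(1)}{I(\gamma+t)}.$$
*If $t=o(\gamma)$, then $d_A-d(\gamma)=[t+o(1+t)]/(I\gamma)$.*

*Proof.* The function $A\mapsto\ell_A(0)$ is nondecreasing, left-continuous and unbounded. Fix $\varepsilon>0$. Since $R_n^\varepsilon>R_n^0$, we have $\lim_{A'\downarrow A}\ell_{A'}(\varepsilon)\le\ell_A(0)$. By Lemma 4(c), $\lim_{A'\downarrow A}\ell_{A'}(0)\le\ell_A(0)+2\varepsilon$ for large $A$. So the jumps tend to $0$, and $A(\gamma)$ exists.

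Apply Lemma 4(a) at threshold $A$ to $\min(T_{A'}^0,n)$ and let $n\to\infty$. Together with (14) at threshold $A'$, this gives
$$(c_A-d_{A'})\ell_{A'}(0)-U_{A'}(0)\le\beta_A\ell_A(0)-U_A(0).$$
By Lemma 3, $U_A(0)$ converges. So as $A,A'\to\infty$,
$$(d_{A'}-d_A)\,\ell_{A'}(0)\ge\beta_A[\ell_{A'}(0)-\ell_A(0)]-o(1).$$
Apply this to the pair $A(\gamma),A$ in both orders. ∎

**Lemma 6.** *Fix $w\in\mathcal W_N$.*

*(a) $F_\nu[T^w]\to\Delta_\nu(w)/I$ for each $\nu$. For $\nu\ge N$, both $|F_\nu[T^w]|$ and $|\Delta_\nu(w)|$ are at most $C\rho^{\nu-N}$. Here $C$ depends on $w$ only through an upper bound on its entries.*

*(b) $\ell(0)-ET^w\to s(w)$.*

*(c) Uniformly over bounded rules $T$,*
$$\sum_\nu w_\nu F_\nu[T]\ge\beta\,[ET-\ell(0)]+\Psi(w)/I-o(1).$$

*Proof.* Write $R_n=R_n^w$ and $Y=\sum_{n\le N}R_n$. The variable $Y$ does not depend on $A$, and $\{T^w\le N\}\subset\{Y\ge A\}$. We have $EY<\infty$ and $E_\nu\log(1+Y)<\infty$.

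(a) For $\nu\ge N$ we have $F_\nu[T^w]=E[F_{\nu-N}(R_N);T^w>N]$ and $\Delta_\nu(w)=E\Delta_{\nu-N}(R_N)$. Use Lemma 3, (1) and $R_N\le\|w\|_\infty R_N^0$.

For $\nu<N$ we have $P_\nu(T^w\le N)=o(1/\log A)$. Hence
$$F_\nu[T^w]=E_\nu[N-\nu+F_0(R_N);T^w>N]+o(1)\to N-\nu+\frac{H_\infty-E_\nu H(R_N)}I.$$
This equals $\Delta_\nu(w)/I$, because $E_\nu H(R_N)=E_\nu\log(e^{S_N}M_w)$.

(b) We have $ET^w=E\min(T^w,N)+E[\ell(R_N);T^w>N]$ and $\ell(0)P(Y\ge A)\to0$. By Lemma 4(c), $ET^w=N+\ell(0)-ER_N+o(1)$. Finally $ER_N=\sum_{k<N}w_k$.

(c) By (4),
$$\mathcal L(T):=\beta ET-\sum_\nu w_\nu F_\nu[T]=E\sum_{n<T}h_n,\qquad h_n=\beta+(d-1)w_n-R_n.$$
For $n\ge N$ we have $h_n=c-1-R_n$. Define
$$\Xi_T=\sum_{n<\min(T,N)}h_n+G(R_N)1_{\{T>N\}},\qquad \Xi=\sum_{n<N}h_n+G(R_N).$$
Lemma 4(a) gives $\mathcal L(T)\le E\Xi_T$, with equality for $T^w$. The bounds $A-x\le G(x)\le CA$ give
$$\Xi_T-\Xi\le(C\log A+Y-A)^+,\qquad \Xi-\Xi_{T^w}\le(CA+Y)1_{\{Y\ge A\}}.$$
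Both right-hand sides have expectation $o(1)$. So $\mathcal L(T)\le\mathcal L(T^w)+o(1)$. By (a) and (b), $\mathcal L(T^w)=\beta\ell(0)-\Psi(w)/I+o(1)$. ∎

## 5. The constants $r_c$ and $K$

The function $m$ has its minimum $\rho_*<1$ on $[0,1]$ at a unique point $\theta_*\in(0,1)$. Put
$$b_n=\rho_*^n(n+1)^{-3/2},\qquad L_n=\min_{0\le k\le n}S_k.$$
Note that $\sum_{k\le n}b_kb_{n-k}\le Cb_n$. Estimates like the next ones are familiar from weakly subcritical branching processes in random environment [12].

**Lemma 7.** *(a) If $0\le t<\theta_*<\theta<1$, then $Ee^{\theta L_n+t(S_n-L_n)}\le Cb_n$.*

*(b) There is an $M$ such that $P_n(W\le M)\ge c_0b_n$ for all $n$.*

*Proof.* Spitzer's identity [10] states that, as formal power series,
$$\sum_{n\ge0}z^nEe^{\theta L_n+t(S_n-L_n)}=\exp\sum_{n\ge1}\frac{z^n}n\Big(E[e^{\theta S_n};S_n<0]+E[e^{tS_n};S_n\ge0]\Big).$$
Tilt the step law by $e^{\theta_*Z_1}/\rho_*$. The tilted walk is centred and has all moments. By the Berry–Esseen theorem, the tilted law of $S_n$ gives each unit interval mass at most $Cn^{-1/2}$. It gives a sufficiently long fixed interval $[0,h]$ mass at least $c_0n^{-1/2}$.

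Undoing the tilt, the bracket above is at most $C\rho_*^nn^{-1/2}$, and $P(S_n\ge0)\ge c_0\rho_*^nn^{-1/2}$. The sequences that are $O(b_n)$ form a Banach algebra under convolution, so they are closed under exponentiation. This proves (a).

Take $t=0$ and let $\theta\to\infty$ in the identity. This gives $P(L_n=0)\ge P(S_n\ge0)/n\ge c_0b_n$ for $n\ge1$.

Now fix $\theta\in(\theta_*,1)$. By (a), $P(L_j\ge-y)\le Ce^{\theta y}b_j$. The Markov property at time $k\le n$ then gives
$$E[e^{-S_k};L_n=0]\le Cb_{n-k}P(L_k=0)\le Cb_kb_{n-k}.$$
So $E[W_n\mid L_n=0]\le C$. Under $P_n$, on $\{L_n=0\}$ we have $W\le W_n+W'$. Markov's inequality and the independence of $W'$ prove (b). ∎

**Proposition 8.** $r_0<r_c<\infty$.

*Proof.* Fix $\theta\in(\theta_*,1)$. By (3),
$$\Delta_\nu(r)=\int E_\nu\log(1+x/W)\,\pi(dx)-E_\nu\log(1+r/W).$$
We have $\log(1+x/W)\le x^\theta e^{\theta L_\nu}/\theta$. So Lemma 7 gives $\Delta_\nu(r)\le b_\nu[C-c_0\log(1+r/M)]$, and hence $r_c<\infty$.

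Let $\omega(y)=\int\log\frac{x+y}{r_0+y}\,\pi(dx)$ for $y\ge1$. Then $\Delta_\nu(r_0)=E_\nu\omega(W)$, and $\omega(y)$ has the sign of
$$\exp\Big(\int\log(x+y)\,\pi(dx)\Big)-y-r_0.$$
The derivative of this expression is the ratio of the geometric to the harmonic $\pi$-mean of $x+y$, minus $1$. It is positive because $\pi$ is nondegenerate.

Now $E_0\omega(W)=0$ and $W$ is nondegenerate. So $\omega$ changes sign exactly once, from negative to positive, at some $y_0$. Since $|\omega(y)|\le Cy^{-1/2}$, (2) applies and gives
$$\sum_\nu\Delta_\nu(r_0)=E_0[W\omega(W)]=E_0[(W-y_0)\omega(W)]>0.$$
Thus $\Delta_\nu(r_0)>0$ for some $\nu$, which means $r_\nu>r_0$. ∎

The conditions in the next proposition parallel the Kuhn–Tucker conditions for channel capacity [13]. Indeed, $\Delta_\nu(w)-H_\infty$ is the relative entropy of $P_\nu$ with respect to $\sum_kw_kP_k$.

**Proposition 9.** *We have $0<K<r_c$. For each $N$, $\Psi$ is concave on $\mathcal W_N$ and has a maximizer $w^N$ there with entries at most $e^{H_\infty}$. It satisfies $\Delta_\nu(w^N)\le0$ for $\nu<N$. As $N\to\infty$,*
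$$\delta_N:=\sup_{\nu\ge N}|\Delta_\nu(w^N)|\to0,\qquad s(w^N)\to K.$$

*Proof.* For $v,w\in\mathcal W$ put
$$D(w,v)=E_0[M_w\log(M_w/M_v)-M_w+M_v].$$
Then $0\le D(w,v)\le E_0[(M_w-M_v)^2/M_v]$. The difference $M_w-M_v$ is $P_0$-integrable with mean $s(w)-s(v)$. It bounds $M_w\log(M_w/M_v)$ from below, so (2) applies to $\log(M_w/M_v)$. This gives
$$\Psi(w)=\Psi(v)+\sum_\nu(w_\nu-v_\nu)\Delta_\nu(v)-D(w,v). \tag{15}$$
Take $v=(1+r_c,1,1,\dots)$, for which every $\Delta_\nu(v)\le0$. We get
$$\Psi(w)\le r_c+w_0\Delta_0(r_c)\le r_c. \tag{16}$$
Also $K\ge\sum_\nu\Delta_\nu(0)>0$.

*The maximizer.* By (15), $\Psi$ is an infimum of affine functions on $\mathcal W_N$. So it is concave and upper semicontinuous. We have $\Delta_\nu(v)\le H_\infty-\log v_\nu$. Hence, by (15), lowering an entry above $e^{H_\infty}$ to $e^{H_\infty}$ does not decrease $\Psi$. Compactness gives $w^N$, and $\Psi(w^N)\uparrow K$.

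Let $\iota_\nu$ be the $\nu$th unit vector. If $\nu<N$ and $v=w^N+t\iota_\nu$ is nonnegative, (15) gives $t\Delta_\nu(v)\le\Psi(v)-\Psi(w^N)\le0$. Letting $t\to0$ shows that $\Delta_\nu(w^N)\le0$, with equality if $w_\nu^N>0$.

If $\nu\ge N$ and $|t|\le1$, then $D(w^N+t\iota_\nu,w^N)\le t^2E_0e^{-S_\nu}=t^2$. So $t\Delta_\nu(w^N)\le K-\Psi(w^N)+t^2$, which forces $\delta_N\to0$. By Lemma 6(a),
$$|\Psi(w^N)-s(w^N)|=\Big|\sum_{\nu\ge N}\Delta_\nu(w^N)\Big|\le\sum_{j\ge0}\min(\delta_N,C\rho^j)\to0.$$

*Strict inequality.* Suppose $K=r_c$. By Proposition 8, $\Delta_0(r_c)<0$, so (16) forces $w_0^N\to0$. Pass to a subsequence along which $w^N\to\bar w$ coordinatewise.

Since $\Delta_0(w^N)\le0$, the reverse Fatou lemma gives $E_0\log M_{\bar w}\ge H_\infty$. So there is a first index $j\ge1$ with $\bar w_j>0$. For large $N$ we have $\Delta_j(w^N)=0$, and Fatou's lemma gives $E_j\log(e^{S_j}M_{\bar w})\le H_\infty$.

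But $e^{S_j}M_{\bar w}$ depends only on $Z_{j+1},Z_{j+2},\dots$. The left side therefore equals $jI+E_0\log M_{\bar w}>H_\infty$, a contradiction. ∎

## 6. Proof of Theorem 1

### Lower bound

Take $A=A(\gamma)$ and fix $w\in\mathcal W$ with $\Psi(w)>0$. Let $T$ be a rule with $ET\ge\gamma$ and $J(T)<\infty$. Choose $n$ so large that $T'=\min(T,n)$ has $t:=ET'-\gamma+1/\gamma\ge0$.

For every $\nu$ we have $F_\nu[T']\le(J(T)-d)p_\nu(T')$. Also $\sum_\nu w_\nu p_\nu(T')\le\gamma+t+C_w$. Lemma 6(c) gives, uniformly in $T$,
$$J(T)-d(\gamma)\ge\frac{\beta t+\Psi(w)/I-o(1)}{\gamma+t+C_w}\ge\min\Big\{\beta,\ \frac{\Psi(w)/I-o(1)}{\gamma+C_w}\Big\}.$$
Since $w$ is arbitrary, $\liminf\gamma[V(\gamma)-d(\gamma)]\ge K/I$.

### The rule

The weights $w^N$ control changepoints before $N$. To control all later ones, we add one extra unit of weight after certain rare runs of observations.

Let $p=P(\Lambda_1<1)\in(0,1)$. Fix an integer $M$ with $z:=p^{1/M}>\rho$. Given integers $1\le l\le N$, define for $j\ge N$
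$$l_j=l+\lfloor(j-N)/M\rfloor,\qquad \xi_j=1\{\Lambda_i<1\text{ for all }j-l_j<i\le j\}.$$
Then $q_j:=E\xi_j$ satisfies $p^lz^{j-N}\le q_j\le p^{l-1}z^{j-N}$.

For $j<N$ put $\xi_j=0$ and $v_j=w_j^N+N^{-2}$. For $j\ge N$ put $v_j=1$. The rule is
$$\hat R_0=0,\qquad \hat R_{j+1}=(\hat R_j+v_j+\xi_j)\Lambda_{j+1},\qquad \hat T=\inf\{j\ge1:\hat R_j\ge A\}.$$
With $B=1+e^{H_\infty}$ we have $\hat R_j\le BR_j^0$, so $\hat T\ge T^0_{A/B}$. Each $\xi_j$ is a nonincreasing function of the $Z_i$.

### Its delay

We show that for each $l$ and all sufficiently large fixed $N$,
$$J(\hat T)\le d_A+O(A^{-2}). \tag{17}$$

For $\nu<N$ we have $F_\nu[\hat T]\le F_\nu[T^v]\to\Delta_\nu(v)/I$. This limit is negative, since $\Delta_\nu(v)<\Delta_\nu(w^N)\le0$.

Let $\nu\ge N$. All later weights are at least $1$, so $F_\nu[\hat T]\le E[F_0(\hat R_\nu+\xi_\nu);\hat T>\nu]$. For $j\ge N$ and $n\ge0$,
$$E[F_n(\hat R_{j+1});\hat T>j+1]=E[F_{n+1}(\hat R_j+\xi_j);\hat T>j].$$
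Telescoping gives
$$F_\nu[\hat T]\le F_\nu[T^v]+\sum_{j=N}^\nu E\big[\xi_j\{F_{\nu-j}(\hat R_j+1)-F_{\nu-j}(\hat R_j)\};\hat T>j\big]. \tag{18}$$
Choose $L$ in (7) for this $z$ and $q=2$. We estimate the three parts of (18).

*The term $j=\nu$.* Its integrand is nonpositive. By (1), choose $x_0$ with $P(BR_n^0\le x_0)\ge1/2$ for all $n$. By (8) there is $\eta>0$, independent of $l$ and $N$, such that $\varphi(x)-\varphi(x+1)\ge6\eta$ for $x\le x_0$ and large $A$. For $\nu\le L\log A$, Harris's inequality and (5) give
$$P(\xi_\nu=1,\ BR_\nu^0\le x_0,\ T^0_{A/B}>\nu)\ge q_\nu/3.$$
So for such $\nu$ this term is at most $-2\eta q_\nu$.

*The terms $j<\nu$.* By Lemma 3(b), Harris's inequality and (1), their sum is at most $C\varepsilon_A\sum_j\rho^{\nu-j}q_j$. Since $z>\rho$, this is at most $C\varepsilon_Aq_\nu$, and hence at most $\eta q_\nu$ for large $A$.

*The term $F_\nu[T^v]$.* By Lemma 6(a) it is at most $C\rho^{\nu-N}$, with $C$ independent of $N$. This is at most $\eta q_\nu$ when $\nu-N>j_0$, for some $j_0=j_0(l)$. Take $N$ so large that $\delta_N/I<\eta p^lz^{j_0}$. For the finitely many remaining $\nu$,
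$$F_\nu[T^v]\to\Delta_\nu(v)/I\le\delta_N/I<\eta q_\nu.$$

Thus, for large $A$, $F_\nu[\hat T]\le0$ for all $\nu\le L\log A$. For larger $\nu$ we have $F_\nu[\hat T]\le2\eta q_\nu$, and (7) at threshold $A/B$ gives $F_\nu[\hat T]/p_\nu(\hat T)\le O(A^{-2})$ uniformly. This proves (17).

### Its run length

Switching on $\xi_N,\xi_{N+1},\dots$ one at a time gives
$$ET^v-E\hat T=\sum_{j\ge N}E\big[\xi_j\{\ell(\hat R_j)-\ell(\hat R_j+1)\};\hat T>j\big].$$
By Lemma 4(c) and Harris's inequality, the $j$th term lies in $[0,C(1+j)q_j]$ and tends to $q_j$. With Lemma 6(b),
$$\ell(0)-E\hat T\to K':=s(w^N)+1/N+\sum_{j\ge N}q_j.$$

Given $\varepsilon>0$, choose $l$ and then $N$ so that (17) holds and $K'<K+\varepsilon$. Take $A=A(\gamma+K+\varepsilon)$. For large $\gamma$ we have $E\hat T\ge\gamma$. By (17) and Lemma 5,
$$J(\hat T)\le d(\gamma)+\frac{K+\varepsilon+o(1)}{I\gamma}.$$
Letting $\varepsilon$ decrease to $0$ slowly enough as $\gamma\to\infty$ completes the proof. ∎

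## 7. Proof of Theorem 2

The inequalities for $r_c$ are in Propositions 8 and 9.

### Parts (a) and (b)

Put $\bar\Delta(r)=\sup_\nu\Delta_\nu(r)$ and $\bar\Delta(\infty)=0$. Since $\Delta_\nu(r)\to0$ as $\nu\to\infty$, the function $\bar\Delta$ is nonnegative. It is continuous and vanishes exactly on $[r_c,\infty]$. We claim that
$$r=o(A),\quad r\to\bar r\in[0,\infty]\quad\Longrightarrow\quad J(T_A^r)-d_A\to\bar\Delta(\bar r)/I. \tag{19}$$

By Lemma 3(a) and (7), for a suitable $L$ we have $F_\nu(r)/p_\nu(T^r)\to0$ uniformly in $\nu>L\log A$. For $\nu\le L\log A$, (5) gives $p_\nu(T^r)\to1$ uniformly. For each fixed $x$, Lemma 3(c) and (1) then give
$$E[F_0(R_\nu^x);T^r>\nu]=\Delta_\nu(x)/I+o(1),\qquad\text{uniformly in }\nu\le L\log A.$$
The left side is at least $F_\nu(r)$ if $x\le r$, and at most $F_\nu(r)$ if $x\ge r$. Let $x\to\bar r$. Together with $J(T^r)\ge d_A$, this proves (19).

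In (a), Lemma 4(c) gives $\gamma\le CA$, $r=o(A)$ and $\ell_A(0)=\gamma+o(\gamma)$. So $d_A-V(\gamma)\to0$ by Lemma 5 and Theorem 1. Applying (19) along subsequences proves (a).

For (b), take any pairs $(r,A)$ with $\ell_A(r)\ge\gamma\to\infty$. Then $A\to\infty$. Pass to a subsequence along which $r\to\bar r\in[0,\infty]$.

- If $\bar r<r_c$, then (19) and Lemma 5 keep $J(T_A^r)-d(\gamma)$ above a positive constant.
- If $\bar r\ge r_c$, then Lemma 4(c) and the monotonicity of $\ell$ give $\ell_A(0)\ge\gamma+r_c-o(1)$. By Lemmas 3(d) and 5,
$$J(T_A^r)\ge d_A\ge d(\gamma)+\frac{r_c-o(1)}{I\gamma}.$$

Theorem 1 now gives (b).

### Part (c)

*Sharper bounds on $\sigma_n$.* Let $\chi$ be the $P$-density of $Z_1$. The hypothesis says that $\chi(a)\le C\min(1,e^{-a})$. Hence $\chi(\log y-a)\le C(1+y)^{-t}e^{ta}$ for $a\ge0$ and $0<t<1$.

Integrate this over $\log(1+R_{n-1}^0)<a\le\log(1+R_{n-1}^x)$. Use $1+R_{n-1}^x=e^{S_{n-1}}(x+W_n)$ and $(x+W_n)^t-W_n^t\le x(x+W_n)^{t-1}$. For $n\ge1$ we get
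$$P(R_n^0<y\le R_n^x\mid Z_1,\dots,Z_{n-1})\le C_t(1+y)^{-t}e^{tS_{n-1}}x(x+W_n)^{t-1}. \tag{20}$$
So $(t,m(t))$ is admissible for every $t\in(0,1)$.

If $0<t<\theta_*<\theta<1$, then $x(x+W_n)^{t-1}\le x^\theta e^{(\theta-t)L_{n-1}}$. Lemma 7(a) then gives
$$\sigma_n(x,y)\le Cb_n(1+x)^\theta(1+y)^{-t}. \tag{21}$$
This also holds trivially for $n=0$.

*A relative error estimate.* Fix $L$. Since $m'(\theta_*)=0$, we can choose $\delta>0$ so small that $\theta:=\theta_*+\delta<1$ and $L\log(m(\theta)/\rho_*)\le\delta/2$. We claim that, uniformly in $1\le n\le L\log A$ and $x\ge0$,
$$F_n(0)-F_n(x)=\frac{\Delta_n(0)-\Delta_n(x)}I+o(1)\,b_n(1+x)^\theta. \tag{22}$$
By (10), the left side equals
$$\int\sigma_n(x,y)\,\mu(dy)-\sum_{k=1}^n\int P(R_n^0<y\le R_n^x,\ T^x=k)\,\mu(dy)+e_n(0,x).$$
We bound the last two terms.

- For $k<n$, use $1_{\{T^x=k\}}\le A^{-\delta}e^{\delta S_k}(x+W_n)^\delta$ and (20) with $t=\theta_*$. By (8), the $k$th summand is at most $CA^{-\delta}m(\theta)^nx^\theta$.
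- For $k=n$, the probability is at most $\sigma_n(x,\max(y,A))$. So the summand is at most $C(\log A)A^{-\theta}m(\theta)^n(1+x)^\theta$.
- Apply (13) to the pair $(\theta_*,\rho_*)$ with $\rho_1=m(\theta)$. Then (11), with the pair $(\theta,m(\theta))$, gives $|e_n(0,x)|\le Cn(\log A)A^{-\delta}m(\theta)^n(1+x)^\theta$.

Since $m(\theta)^n\le A^{\delta/2}\rho_*^n$, these terms together are $o(1)b_n(1+x)^\theta$.

For the main term, conditioning on $Z_n$ gives
$$\sigma_n(x,y)=\int_0^\infty\chi(\log y-a)\,\sigma_{n-1}(x,e^a-1)\,da.$$
Consider the functions $\sigma_n(x,\cdot)/[b_n(1+x)^\theta]$ for $n\ge1$ and $x\ge0$. By (21) they are bounded by $C(1+y)^{-t}$. By (21) and the continuity of translation in $L^1$, they are equicontinuous in $\log y$.

Hence, by (8), their $\mu$-integrals converge uniformly to their integrals against $dH/I$. Since $\int\sigma_n(x,y)\,dH(y)=\Delta_n(0)-\Delta_n(x)$, this proves (22).

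*Conclusion.* Fix $r>r_c$. Since $QF_n=0$,
$$F_n(r)=Q[F_n(0)-F_n(\cdot)]-[F_n(0)-F_n(r)].$$
Apply (22), then (9) to the nondecreasing function $\Delta_n(0)-\Delta_n(\cdot)$, and use $\int\Delta_n\,d\pi=0$. Uniformly in $1\le n\le L\log A$,
$$F_n(r)\le\Delta_n(r)/I+o(1)b_n.$$
By (3), $\Delta_n(r_c)\le0$ and Lemma 7(b),
$$\Delta_n(r)\le-E_n\log\frac{r+W}{r_c+W}\le-c_0b_n.$$
So for large $A$ we have $F_n(r)<0$ for all $1\le n\le L\log A$. Lemma 3(c) gives the same for $n=0$.

Given $q$, choose $L$ by (7) with $z=\rho$. Lemma 3(a) and (d) then give $J(T_A^r)=d_A+O(A^{-q})$.

Finally take $A=A(\gamma+r+\varepsilon)$. Then $ET_A^r\ge\gamma$ for large $\gamma$, and Lemma 5 gives
$$J(T_A^r)=d(\gamma)+\frac{r+\varepsilon+o(1)}{I\gamma}.$$
Let $r\downarrow r_c$ and $\varepsilon\downarrow0$. With (b) and Theorem 1, this gives the asymptotics of $V_{\rm SR}$. ∎

## 8. Proof of Theorem 3

Here $Q$ is the quasi-stationary distribution. Then $p_\nu(T)=\lambda^\nu$ and $a_\nu(T)=\lambda^\nu d_A$. So $J(T)=d_A$ and $\gamma=Q\ell=1/(1-\lambda)$. By (5), (9) and Lemma 4(c), $A/3\le\gamma\le CA$. By Lemmas 1 and 3, $d_A\sim(\log A)/I$.

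Let $\bar x$ be the mean of $Q$. Integrate (14) against $Q$ and use $QU=0$ to get
$$\gamma(1+\bar x)=\int x\varphi(x)\,Q(dx)+\gamma d_A.$$
The integral lies between $0$ and $C\bar x\log A$. Hence $\bar x\sim(\log A)/I$.

By Lemma 1, Blackwell's theorem and dominated convergence,
$$\frac{\Gamma(x)}x=\int_0^1[\varphi(tx)-\varphi(x)]\,dt\to\frac1I\int_0^1\log\frac1t\,dt=\frac1I$$
whenever both $x\to\infty$ and $A/x\to\infty$.

Fix $M$, and choose $k\ge1$ with $p':=P(e^{S_k}\ge M)>0$. Then
$$p'\,Q([A/M,A))\le P(T\le k)=1-\lambda^k\le k/\gamma.$$
Recall that $0\le\Gamma(x)\le Cx$. So the region outside $[M,A/M]$ contributes $O(1)$ to both $\bar x$ and $Q\Gamma$. As $M$ is arbitrary, $Q\Gamma\sim\bar x/I$.

Lemma 4(b) gives $\beta[\ell_A(0)-\gamma]=Q\Gamma+U(0)$. Therefore $\ell_A(0)-\gamma\sim(\log\gamma)/I$. By Lemma 5,
$$J(T)-d(\gamma)\sim\frac{\log\gamma}{I^2\gamma}.$$
Theorem 1 gives $V(\gamma)-d(\gamma)=O(1/\gamma)$, and the result follows. ∎
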